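\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{iTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\JJ}{\mathbb J}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\bar\partial}
\newcommand{\Lie}{\mathcal L}
\newcommand{\GK}{\mathcal{GK}}
\newcommand{\AGK}{\mathcal{AGK}}
\newcommand{\Om}{\boldsymbol\Omega}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gscal}{\mathrm{Gscal}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tX}{\mathscr X}
\newcommand{\tA}{\mathscr A}
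\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Polystable Poisson structures and cscGK metrics]{Polystable Poisson structures and constant scalar curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov, Pym and Streets proved that a holomorphic Poisson structure on a K-polystable Fano manifold is Poisson K-polystable exactly when its orbit under the connected automorphism group is closed, and that its small multiples then underlie generalized K\"ahler structures of constant scalar curvature. We give a short proof of this theorem. We solve one elliptic system, deduce integrability from the Jacobi identity, and remove the remaining finite dimensional obstruction with Brouwer's theorem. The argument does not use the Einstein equation, so the existence statement extends to every constant scalar curvature K\"ahler manifold with $H^{0,2}=0$.
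\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Scalar curvature in generalized K\"ahler geometry}
A Fano manifold carries a K\"ahler--Einstein metric when it is K-polystable \cite{CDS,Tian}. This paper concerns a version of that result in which the manifold comes with a holomorphic Poisson structure, and the metric is generalized K\"ahler.

Let $X=(M,J)$ be a compact connected complex manifold of dimension $n$. To a symplectic form $F$ taming $J$ one attaches the tensors
\[
g:=-(FJ)^{\rm sym},\qquad b:=-(FJ)^{\rm skew},\qquad I:=-F^{-1}J^*F,\qquad Q:=\tfrac12[I,J]g^{-1}.
\]
The pair $(F,J)$ is a \emph{symplectic generalized K\"ahler} (GK) structure if $I$ is integrable, and its \emph{Poisson tensor} is then the holomorphic Poisson structure $Q-\ii JQ$. We write $\GK_{\sigma,\alpha}$ for the set of smooth such $F$ with Poisson tensor $\sigma$ and de Rham class $\alpha$. The structure is called \emph{cscGK} if the function
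\begin{equation}\label{e:gscal}
\Gscal(F,J):=\Scal_g-\tfrac1{12}|db|_g^2+2d^*df-|df|_g^2,\qquad f:=\log\frac{dV_F}{dV_g},
\end{equation}
is constant. For $\sigma=0$ these are the constant scalar curvature K\"ahler (cscK) metrics.

\subsection{The semiclassical existence theorem}
Apostolov, Pym and Streets \cite{APS} introduced Poisson K-polystability (see Definition~\ref{d:stable}). They conjectured that it is equivalent to the existence of cscGK structures for all small multiples of the Poisson tensor. Their main result, which we reprove here, is the following. A vector in a linear representation is called \emph{polystable} if its orbit is closed.

\begin{iTheorem}[{\cite[Theorem 1]{APS}}]\label{t:main}
Let $\sigma$ be a holomorphic Poisson structure on a K-polystable Fano manifold $X$. The following are equivalent:
\begin{enumerate}
\item $(X,\sigma,2\pi c_1(X))$ is Poisson K-polystable;
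\item $\sigma$ is polystable in the representation $H^0(X,\wedge^2T^{1,0}_X)$ of $\Aut_\circ(X)$.
\end{enumerate}
If they hold, there is $\varepsilon>0$ such that $\GK_{\lambda\sigma,2\pi c_1(X)}$ contains a cscGK structure for every $\lambda\in\C$ with $|\lambda|<\varepsilon$.
\end{iTheorem}

We obtain the last assertion in a more general form. Recall that $\Aut_{\rm red}(X)$ is the connected group generated by the holomorphic vector fields with zeros. It equals the identity component $\Aut_\circ(X)$ when $X$ is Fano.

\begin{iTheorem}\label{t:csck}
Let $(X,\omega)$ be a compact cscK manifold with $H^{0,2}(X)=0$, and let $\sigma$ be a holomorphic Poisson structure which is polystable for $\Aut_{\rm red}(X)$. Then there is $\varepsilon>0$ such that $\GK_{\lambda\sigma,[\omega]}$ contains a cscGK structure for every $\lambda\in\C$ with $|\lambda|<\varepsilon$.
\end{iTheorem}

This proves the existence direction of \cite[Conjecture 4.5]{APS} when $H^{0,2}(X)=0$. Before \cite{APS}, existence was known for cscK manifolds with $\Aut_\circ(X)$ trivial \cite{Goto-ML} and in the toric case \cite{ASU}.

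\subsection{Outline of the proof}
We keep the general plan of \cite{APS}, which goes back to LeBrun--Simanca \cite{LS} and Sz\'ekelyhidi \cite{Sz1}. One solves the equation modulo Killing potentials for every small bivector $\tau$. Moser's lemma and Goto's momentum map turn the error into an obstruction $m(\tau)$, and one looks for a zero of $m$ on the orbit of $\lambda\sigma$. The simplifications are in how the steps are carried out.

\begin{enumerate}
\item We prescribe the Poisson tensor and the scalar curvature together, through one elliptic system for a form $F$ which is closed by construction. The solution is smooth by ordinary elliptic regularity. When $\tau$ is Poisson, the Jacobi identity for $F^{-1}$ shows that $F$ is GK, by an argument modelled on Kuranishi's \cite{Ku}. This replaces the power series of \cite{Gu} and their extension in \cite[\S6.1]{APS}, and makes the regularity theorem of \cite[\S2.5]{APS} unnecessary.

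\item We only determine the quadratic term of $m$. An orthogonal projection shows that it is the standard momentum map of some Hermitian inner product. This replaces the Bochner computation of \cite[\S6.3]{APS}, which is the step that required the Einstein equation.

\item After rescaling by $|\lambda|^{-2}$ the quadratic term dominates, and Brouwer's theorem gives a zero of $m$. Here we adapt arguments from \cite[\S3]{Sz1} and \cite[\S2]{Sz2}. This replaces the momentum flow and the {\L}ojasiewicz inequality of \cite[\S5]{APS} (compare \cite{De}), as well as the passage through extremal structures.
\end{enumerate}

No result of \cite{APS} is used. The only theorem we import from GK geometry is the momentum map property of the scalar curvature \cite{Goto-moment,ASU}, on which \cite{APS} also relies. It is stated as Theorem~\ref{t:goto}.

\section{Symplectic generalized K\"ahler structures}

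In this section we put the GK condition in a convenient form and recall the momentum map. Two-forms and bivectors are viewed as bundle maps by contraction in the first argument.

\subsection{The Poisson tensor}
For a nondegenerate real $2$-form $F$ on $X$ we set
\[
\sigma_F:=4\ii\,(F^{-1})^{2,0}.
\]
The next lemma restates a criterion of Gualtieri \cite[\S3]{Gu} in terms of $F^{-1}$.

\begin{lemma}\label{l:GK}
If $F$ is a symplectic form taming $J$ and $\sigma_F$ is holomorphic, then $(F,J)$ is GK with Poisson tensor $\sigma_F$.
\end{lemma}

\begin{proof}
Let $P=F^{-1}$, so that $IP=-PJ^*$. If $z^j$ are $J$-holomorphic coordinates, the Hamiltonian vector fields $P\,dz^j$ therefore frame $T^{0,1}_I$. Their Lie brackets are, up to sign, the Hamiltonian vector fields of the functions $P(dz^j,dz^k)$. These functions are holomorphic, so the brackets lie in $T^{0,1}_I$ and $I$ is integrable.

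From $2g=-F(I+J)$ and $[I,J]=(I-J)(I+J)$ we get $Q=(J-I)P=JP+PJ^*$. Thus $Q=2\ii\,(P^{2,0}-P^{0,2})$, and $Q-\ii JQ=2Q^{2,0}=\sigma_F$.
\end{proof}

\subsection{The momentum map}
Fix a symplectic form $\omega$ on $M$, and let $\AGK_\omega$ be the space of smooth almost complex structures tamed by it. Tangent vectors at $J'\in\AGK_\omega$ are endomorphisms of $TM$ anticommuting with $J'$. We write $X_f:=\omega^{-1}df$, and $Z\cdot T:=-\Lie_ZT$ for the infinitesimal action of a vector field $Z$ on a tensor $T$.

Put $I'=-\omega^{-1}J'^*\omega$ and identify $T^*M$ with $TM$ using $\omega$. By \cite[Proposition 2.4]{ASU}, the generalized almost complex structure corresponding to $J'$ is
\[
\JJ=\begin{pmatrix}R&S\\-S&R\end{pmatrix},\qquad R=-2(I'+J')^{-1},\qquad S=(J'-I')(I'+J')^{-1}.
\]
Let $\dot\JJ_A$ be its derivative along a tangent vector $A$. Up to normalization, Goto's symplectic form on $\AGK_\omega$ is
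\[
\Om_{J'}(A,B):=\tfrac12\int_M\tr(\JJ\,\dot\JJ_A\dot\JJ_B)\,\omega^n .
\]
It is invariant under the symplectomorphisms of $\omega$.

\begin{Theorem}[\cite{Goto-moment,ASU}]\label{t:goto}
There are a constant $c\neq0$ and functions $\mu_f$ on $\AGK_\omega$, depending linearly on a smooth function $f$ with $\int_Mf\omega^n=0$ and smooth along smooth families, such that:
\begin{enumerate}
\item $(d\mu_f)_{J'}(A)=\Om_{J'}(X_f\cdot J',A)$ for all $J'$ and $A$;
\item $\mu_f(J')=c\int_Mf\,\Gscal(\omega,J')\,\omega^n$ whenever $(\omega,J')$ is GK.
\end{enumerate}
\end{Theorem}

Part (1) is the main theorem of \cite{Goto-moment}, and part (2) is \cite[Theorem 3.2]{ASU}. We need the value of $\Om$ only at a K\"ahler structure.

\begin{lemma}\label{l:Omega}
If $(\omega,J)$ is K\"ahler, then $\Om_J(A,B)=\langle JA,B\rangle_{L^2}$, where $\langle A,B\rangle_{L^2}=\int_M\tr(AB^T)\,\omega^n$ and transposes are taken in the K\"ahler metric.
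\end{lemma}

\begin{proof}
Split $A=A_++A_-$ into its symmetric and skew parts, and likewise $B$. All four parts anticommute with $J$. At $J$ we have $R=J$ and $S=0$, and the derivatives along $A$ are $\dot I=A^T$, $\dot R=A_+$ and $\dot S=JA_-$. Hence $\frac12\tr(\JJ\,\dot\JJ_A\dot\JJ_B)=\tr(JA_+B_+-JA_-B_-)$. This equals $\tr(JAB^T)$, because $JA_+$ is symmetric and $JA_-$ is skew.
\end{proof}

\section{Test configurations and closed orbits}

In this section we prove the equivalence in Theorem~\ref{t:main}. The idea is that of \cite[\S3]{APS}, but for a Fano manifold there is no need to classify product test configurations. The definitions are also taken from there.

\begin{defn}\label{d:stable}
A \emph{Poisson test configuration} for $(X,\sigma,\alpha)$ is a normal compact complex space $\tX$ with a flat map $p:\tX\to\PP^1$, a Poisson structure $\Sigma$ tangent to the fibres, a K\"ahler class $\tA$, and a $\C^*$-action which preserves $\Sigma$, lifts the standard action on $\PP^1$, and is trivial on $\tX_\infty$. One requires that $(\tX_t,\Sigma_t)\cong(X,\sigma)$ for $t\neq0$ and that $(\tX_\infty,\Sigma_\infty,\tA_\infty)\cong(X,\sigma,\alpha)$.

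The triple $(X,\sigma,\alpha)$ is \emph{Poisson K-polystable} if the Donaldson--Futaki invariant $\DF(\tX,\tA)$ of every Poisson test configuration is nonnegative, and vanishes precisely when $(\tX_0,\Sigma_0,\tA_0)\cong(X,\sigma,\alpha)$. A Fano manifold is \emph{K-polystable} if this holds for $(X,0,2\pi c_1(X))$.
\end{defn}

The invariant $\DF$ is the usual one and does not involve $\Sigma$. Compactified polarized test configurations are among those allowed, so a K-polystable Fano manifold is K\"ahler--Einstein by \cite{CDS,Tian}.

\begin{prop}\label{p:stable}
Conditions {\rm(1)} and {\rm(2)} of Theorem~\ref{t:main} are equivalent.
\end{prop}

\begin{proof}
As $X$ is Fano, $\Aut(X)$ is a linear algebraic group acting algebraically on $H^0(X,\wedge^2T^{1,0}_X)$. Its identity component $G$ is reductive by Matsushima's theorem \cite{Ma}.

If a test configuration has $\tX_0\cong X$, then $p$ is a proper submersion. The class $\tA$ then restricts to $2\pi c_1$ on every fibre, since it does so at $\infty$, and so all isomorphisms between fibres respect it. Because $X$ is K-polystable, condition (1) thus amounts to
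\begin{equation}\label{e:star}
\tX_0\cong X\ \Longrightarrow\ (\tX_0,\Sigma_0)\cong(X,\sigma)\qquad\text{for all Poisson test configurations.}
\end{equation}

Suppose that $G\cdot\sigma$ is closed. Then so is $\Aut(X)\cdot\sigma$, which is a finite union of its translates. If $\tX_0\cong X$, all fibres of $p$ are isomorphic, so $p$ is holomorphically trivial near $0$ by the Fischer--Grauert theorem \cite{FG}. In a trivialization, $\Sigma_t$ is a continuous family of holomorphic bivectors on $X$ lying in $\Aut(X)\cdot\sigma$ for $t\ne0$. Hence $\Sigma_0\in\Aut(X)\cdot\sigma$, and \eqref{e:star} holds.

Suppose that $G\cdot\sigma$ is not closed. The Hilbert--Mumford criterion \cite{Bi} gives a one-parameter subgroup $\rho:\C^*\to G$ such that $\sigma_0=\lim_{t\to0}\rho(t)\cdot\sigma$ exists and lies outside $G\cdot\sigma$. The orbit of $\sigma_0$ has smaller dimension than that of $\sigma$, so $\sigma_0\notin\Aut(X)\cdot\sigma$. Form $\tX$ by gluing $X\times(\PP^1\setminus\{0\})$ to $X\times\C$ via $(x,t)\mapsto(\rho(t)x,t)$. The action $z\cdot(x,t)=(x,zt)$ and the bivector $\sigma$ on the first chart read $(\rho(z)x,zt)$ and $\rho(t)\cdot\sigma$ on the second, so both extend over $t=0$. The bundle $K^{-1}_{\tX/\PP^1}\otimes p^*\mathcal O(k)$ is ample for large $k$, and we let $\tA$ be $2\pi$ times its first Chern class. This Poisson test configuration has central fibre $(X,\sigma_0)$, so \eqref{e:star} fails.
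\end{proof}

\section{A Kempf--Ness lemma for almost quadratic maps}

The following elementary statement is all that we need from Kempf--Ness theory \cite{KN}. Its two hypotheses are the properties of momentum maps exploited in \cite[\S3]{Sz1}, and the use of a degree argument follows \cite[\S2]{Sz2}.

Let $K$ be a compact Lie group with Lie algebra $\fk$, acting unitarily on a finite dimensional Hermitian vector space $W$. We denote the real part of the Hermitian product by $(\cdot,\cdot)$. For $\xi\in\fk$ we write $H_\xi$ for the self-adjoint operator $v\mapsto\ii\,\xi\cdot v$.

\begin{prop}\label{p:KN}
Let $m:U\to\fk^*$ be a continuous equivariant map on an invariant neighbourhood of $0\in W$. Assume that
\begin{enumerate}
\item $\langle m(\tau),\xi\rangle=0$ whenever $\xi\cdot\tau=0$;
\item $\langle m(\tau),\xi\rangle=\frac12(H_\xi\tau,\tau)+O(|\xi||\tau|^3)$ as $\tau\to0$.
\end{enumerate}
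Let $\sigma\in W$ satisfy $|e^{H_\xi}\sigma|\geq|\sigma|$ for all $\xi\in\fk$. Then for every sufficiently small $\lambda\in\C$ there is $\xi\in\fk$ with $\lambda e^{H_\xi}\sigma\in U$ and $m(\lambda e^{H_\xi}\sigma)=0$.
\end{prop}

\begin{proof}
Identify $\fk^*$ with $\fk$ by an invariant inner product. Let $K_\sigma$ be the stabilizer of $\sigma$, and let $\fp\subset\fk$ be the space of $K_\sigma$-invariant vectors orthogonal to $\mathrm{Lie}(K_\sigma)$. For $\xi\in\fp$ the point $\lambda e^{H_\xi}\sigma$ is fixed by $K_\sigma$. By equivariance and (1), its image under $m$ lies in $\fp$. For small $\lambda$ we therefore have a continuous vector field
\[
V_\lambda(\xi):=m(\lambda e^{H_\xi}\sigma)
\]
on the closed unit ball of $\fp$. If $\fp=0$ or $\lambda=0$, it vanishes and we are done.

Otherwise let $\xi\in\fp$ be a unit vector, so that $H_\xi\sigma\neq0$. The function $q_\xi(t)=|e^{tH_\xi}\sigma|^2$ has a minimum at $t=0$, and $q_\xi''(t)=4|e^{tH_\xi}H_\xi\sigma|^2>0$. So $q'_\xi(1)>0$, with a uniform positive lower bound on the unit sphere. By (2),
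\[
\langle V_\lambda(\xi),\xi\rangle=\tfrac14|\lambda|^2q_\xi'(1)+O(|\lambda|^3).
\]
For all small $\lambda\neq0$ the field $V_\lambda$ thus points outwards along the unit sphere. By Brouwer's theorem it has a zero.
\end{proof}

\section{cscGK structures from polystable Poisson tensors}

In this section we prove Theorem~\ref{t:csck} and deduce Theorem~\ref{t:main}. Let $(X,\omega,\sigma)$ be as in Theorem~\ref{t:csck}. Norms, adjoints and the Levi-Civita connection $\nabla$ refer to $\omega$, and we use the following notation.

\begin{enumerate}
\item $s$ is the scalar curvature of $\omega$, and $\fh=\{h\in C^\infty(M,\R):\Lie_{X_h}J=0\}$ is the finite dimensional space of Killing potentials, constants included. The $L^2$-projection onto $\fh$ is $\Pi$.

\item $-\mathbb L$ is the linearization of $\varphi\mapsto\Scal(\omega+dd^c\varphi)$ at $0$. As $s$ is constant, $\mathbb L$ is a multiple of the Lichnerowicz operator. It is self-adjoint and elliptic of order four, with kernel $\fh$ \cite{LS}. Hence $\mathbb L+\Pi$ is invertible.

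\item $G=\Aut_{\rm red}(X)$, and $K\subset G$ is the compact connected group of Hamiltonian isometries. Its Lie algebra is $\fk=\{X_h:h\in\fh\}$.

\item $W\subset H^0(X,\wedge^2T^{1,0}_X)$ is the complex span of $G\cdot\sigma$. Complex multiples of Poisson structures are Poisson, so $W$ is spanned over $\R$ by Poisson structures.

\item $\Box=\db\db^*+\db^*\db$ acts on $(0,2)$-forms. It is invertible because $H^{0,2}(X)=0$.

\item $v\mapsto v^\flat:=\frac{\ii}{4}\,\omega v\omega$ is a parallel complex linear isomorphism from $(2,0)$-bivectors to $(0,2)$-forms. In particular $\db v^\flat=0$ if $v$ is holomorphic. The constant is chosen so that the linearization of $F\mapsto\sigma_F^\flat$ at $\omega$ is $\dot F\mapsto\dot F^{0,2}$.
\end{enumerate}

\subsection{An elliptic system}
We begin by solving the problem modulo Killing potentials.

\begin{prop}\label{p:family}
There are a $K$-invariant ball $U\subset W$ about $0$ and a smooth $K$-equivariant family of smooth real $1$-forms $a_\tau$, $\tau\in U$, with $a_0=0$, such that $F_\tau:=\omega+da_\tau$ has the following properties.
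\begin{enumerate}
\item $F_\tau$ tames $J$, and $\Gscal(F_\tau,J)\in\fh$.
\item For $v\in W$, the derivative $\dot a_v:=\frac{d}{dt}\big|_{t=0}a_{tv}$ equals $d^c\dot\varphi_v+2\re\db^*\Box^{-1}v^\flat$ for some real function $\dot\varphi_v$.
\item If $\tau$ is Poisson, then $F_\tau\in\GK_{\tau,[\omega]}$.
\end{enumerate}
\end{prop}

\begin{proof}
For a $(0,2)$-form $\Theta$ and a real function $\varphi$, both small in $C^{4,\gamma}$ with $0<\gamma<1$, put
\[
a=d^c\varphi+2\re\db^*\Theta,\qquad F=\omega+da .
\]
Then $F$ tames $J$ and $F^{0,2}=\db\db^*\Theta$. Formula \eqref{e:gscal} makes sense for any such $F$, and is a smooth function of its $2$-jet. We consider the system
\begin{equation}\label{e:system}
\sigma_F^\flat+\db^*\db\Theta=\tau^\flat,\qquad\qquad \Gscal(F,J)-\Pi\varphi=s .
\end{equation}

\emph{Existence.} The left hand sides define a smooth $K$-equivariant map to $C^{2,\gamma}\times C^{0,\gamma}$, taking the value $(0,s)$ at the origin. Its linearization there is
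\begin{equation}\label{e:lin}
(\dot\Theta,\dot\varphi)\longmapsto\big(\Box\dot\Theta,\ D\dot\Theta-(\mathbb L+\Pi)\dot\varphi\big),
\end{equation}
where $D$ is a differential operator of order at most four. This is triangular with invertible diagonal entries. The inverse function theorem gives a unique small solution $u_\tau=(\Theta_\tau,\varphi_\tau)\in C^{4,\gamma}$ for each small $\tau$. It depends smoothly on $\tau$, and is equivariant by uniqueness. Properties (1) and (2) can be read off from \eqref{e:system} and \eqref{e:lin}.

\emph{Smoothness.} Apply $\Box$ to the first equation, and regard $\Box\tau^\flat$ and $\Pi\varphi_\tau$ as given smooth data. Then $u_\tau$ solves a determined differential system of order four. By \eqref{e:lin} its principal symbol at $u=0$ is triangular, with the symbols of $\Box^2$ and $-\mathbb L$ on the diagonal. So the system is elliptic at $u_\tau$ for small $\tau$. A $C^{4,\gamma}$ solution of a smooth fourth order elliptic system is smooth (\cite[Appendix, Theorem 41]{Besse}, \cite[\S6.8]{Mo}), and so $u_\tau$ is smooth.

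For small $\tau$ the linearization of \eqref{e:system} at $u_\tau$ is invertible on $C^{4,\gamma}$. By linear elliptic regularity it is then invertible as a map $C^{k+4,\gamma}\to C^{k+2,\gamma}\times C^{k,\gamma}$ for every $k$. The inverse function theorem at $u_\tau$ in these spaces, together with uniqueness, shows that $\tau\mapsto u_\tau$ is smooth into every $C^{k,\gamma}$.

\emph{Integrability.} Let $\tau$ be Poisson, and set $P=F_\tau^{-1}$ and $e=\sigma_{F_\tau}-\tau$. By Lemma~\ref{l:GK} it suffices to show that $e=0$. The first equation of \eqref{e:system} says that $e^\flat=-\db^*\db\Theta_\tau$, so $\db^*e^\flat=0$.

Below, $j,k,l,r$ are holomorphic indices, $\nu$ runs over indices of both types, and the sums are cyclic in $j,k,l$. Since $F_\tau$ is closed, $P$ satisfies the Jacobi identity. As $4\ii\,P^{2,0}=\tau+e$, the $(3,0)$-part of this identity is
\[
\sum_{\rm cyc}P^{j\nu}\nabla_\nu(\tau+e)^{kl}=0 .
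\]
Since $\tau$ is holomorphic and Poisson, $\nabla_{\bar r}\tau=0$ and $\sum_{\rm cyc}\tau^{jr}\nabla_r\tau^{kl}=0$. Therefore
\[
\sum_{\rm cyc}(\omega^{-1})^{j\bar r}\nabla_{\bar r}e^{kl}
=-\sum_{\rm cyc}(P-\omega^{-1})^{j\nu}\nabla_\nu e^{kl}-\frac1{4\ii}\sum_{\rm cyc}e^{jr}\nabla_r\tau^{kl}.
\]
After lowering indices, the left hand side is a nonzero constant multiple of $\db e^\flat$. On the right, $P-\omega^{-1}$ and $\nabla\tau$ are uniformly $O(|\tau|)$. There are no nonzero harmonic $(0,2)$-forms, so the basic elliptic estimate gives
\[
\|e\|_{W^{1,2}}\leq C\big(\|\db e^\flat\|_{L^2}+\|\db^*e^\flat\|_{L^2}\big)\leq C'|\tau|\,\|e\|_{W^{1,2}},
\]
with $C'$ independent of $\tau$. Hence $e=0$ if $U$ is small enough.
\end{proof}

\subsection{Moser's lemma and the obstruction map}
The closed forms $\omega+t\,da_\tau$, $0\le t\le1$, tame $J$ and so are symplectic. Let $\psi_\tau$ be the time-one flow of the vector field $-(\omega+t\,da_\tau)^{-1}a_\tau$. Moser's argument gives $\psi_\tau^*F_\tau=\omega$. Thus
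\[
J_\tau:=\psi_\tau^*J
\]
is a smooth $K$-equivariant family in $\AGK_\omega$ with $J_0=J$. When $\tau$ is Poisson, $(\omega,J_\tau)$ is GK and
\begin{equation}\label{e:pull}
\Gscal(\omega,J_\tau)=\Gscal(F_\tau,J)\circ\psi_\tau .
\end{equation}
We define $m:U\to\fk^*$ by $\langle m(\tau),X_h\rangle:=\mu_h(J_\tau)$, for $h\in\fh$ of mean zero.

\begin{lemma}\label{l:zero}
After shrinking $U$, if $\tau\in U$ is Poisson and $m(\tau)=0$, then $F_\tau$ is cscGK.
\end{lemma}

\begin{proof}
The quadratic form $h\mapsto\int_Mh\,(h\circ\psi_\tau)\,\omega^n$ on the finite dimensional space $\fh$ is positive definite for $\tau=0$, hence for small $\tau$. Let $h\in\fh$ be the mean zero part of $\Gscal(F_\tau,J)$. By \eqref{e:pull} and Theorem~\ref{t:goto}(2), the value of the form on $h$ is $c^{-1}\langle m(\tau),X_h\rangle=0$. So $h=0$.
\end{proof}

Let $\varpi$ be the pullback of $\Om$ by $\tau\mapsto J_\tau$. It is a smooth $K$-invariant $2$-form on $U$. By equivariance and Theorem~\ref{t:goto}(1), the differential of $\langle m,\xi\rangle$ at $\tau$ is $\varpi_\tau(\xi\cdot\tau,\cdot)$. Also $m(0)=0$, since $\omega$ is cscK. Integrating along a ray, we find
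\begin{equation}\label{e:m}
\langle m(\tau),\xi\rangle=\int_0^1t\,\varpi_{t\tau}(\xi\cdot\tau,\tau)\,dt=\tfrac12\varpi_0(\xi\cdot\tau,\tau)+O(|\xi||\tau|^3).
\end{equation}

\subsection{The quadratic term}
We do not claim that the derivative of $\tau\mapsto J_\tau$ at $0$ is complex linear. It is so modulo Hamiltonian directions, and these turn out not to contribute to $\varpi_0$.

\begin{lemma}\label{l:herm}
There is a $K$-invariant Hermitian inner product on $W$ whose real part satisfies $\varpi_0(v,w)=(\ii\,v,w)$.
\end{lemma}

\begin{proof}
Let $A_v:=\frac d{dt}\big|_{t=0}J_{tv}$. By the definition of $\psi_\tau$ we have $A_v=\Lie_{Z_v}J$, where $Z_v=-\omega^{-1}\dot a_v$. Integrability of $J$ gives $\Lie_{JZ}J=J\Lie_ZJ$ for every vector field $Z$. As $\omega^{-1}d^c\varphi=JX_\varphi$, Proposition~\ref{p:family}(2) yields
\begin{equation}\label{e:A}
A_v=-J\Lie_{X_{\dot\varphi_v}}J-\Lie_{Y_v}J,\qquad Y_v:=2\re\big(\omega^{-1}\db^*\Box^{-1}v^\flat\big).
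\end{equation}
Note that $Y_{\ii v}=JY_v$, because $\omega^{-1}$ maps $(0,1)$-forms to $(1,0)$-vectors.

We work in the real Hilbert space $\mathcal E$ of $L^2$ endomorphisms anticommuting with $J$. Left multiplication by $J$ is an orthogonal complex structure on $\mathcal E$. Let $\mathcal H\subset\mathcal E$ be the closure of $\{\Lie_{X_f}J:f\in C^\infty(M,\R)\}$.

We claim that $\mathcal H$ and all the $A_v$ are orthogonal to $J\mathcal H$. To see this, let $(\omega,J(t))$ be any smooth path of GK structures with $J(0)=J$ for which $h:=\frac d{dt}\big|_{t=0}\Gscal(\omega,J(t))$ belongs to $\fh$. Theorem~\ref{t:goto} and Lemma~\ref{l:Omega} give
\[
-\big\langle J\Lie_{X_f}J,\dot J(0)\big\rangle_{L^2}=c\int_Mfh\,\omega^n
\]
for all $f$ of mean zero. When $f$ is the mean zero part of $h$, the left hand side vanishes. So $h$ is constant, and the identity then says that $\dot J(0)\perp J\mathcal H$. This applies to the pullbacks of $J$ by a Hamiltonian flow, for which $h=0$. It also applies to $J_{tv}$ when $v$ is Poisson: since $s$ is constant, \eqref{e:pull} gives $h=\frac d{dt}\big|_{t=0}\Gscal(F_{tv},J)\in\fh$. Such $v$ span $W$ over $\R$, and the claim follows.

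We thus have an orthogonal decomposition $\mathcal E=\mathcal H\oplus J\mathcal H\oplus\mathcal N$ with $J\mathcal N=\mathcal N$, and $A_v\in\mathcal H\oplus\mathcal N$. If $N_v$ is the component of $A_v$ in $\mathcal N$, then
\[
\varpi_0(v,w)=\langle JA_v,A_w\rangle_{L^2}=\langle JN_v,N_w\rangle_{L^2}.
\]
The first term in \eqref{e:A} lies in $J\mathcal H$ and the second is complex linear in $v$, so $N_{\ii v}=JN_v$.

Next we show that $v\mapsto N_v$ is injective. Applying $\Lie_Z$ to $\omega(J\cdot,J\cdot)=\omega$ shows that $\Lie_ZJ$ is symmetric if and only if $\Lie_Z\omega$ has type $(1,1)$. In particular, all elements of $\mathcal H$ are symmetric. If $N_v=0$, then $A_v\in\mathcal H$, so $\Lie_{Z_v}\omega=-d\dot a_v$ has type $(1,1)$. But $\db v^\flat=0$ implies
\[
(d\dot a_v)^{0,2}=\db\db^*\Box^{-1}v^\flat=v^\flat,
\]
and so $v=0$.

It follows that $(v,w):=\langle N_v,N_w\rangle_{L^2}$ is the real part of a Hermitian inner product with the stated relation to $\varpi_0$. It is $K$-invariant because $\varpi_0$ is.
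\end{proof}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:csck}}

\begin{proof}[Proof of Theorem~\ref{t:csck}]
Give $W$ the inner product of Lemma~\ref{l:herm}. Formula \eqref{e:m} shows that $m$ is equivariant and satisfies both hypotheses of Proposition~\ref{p:KN}. For $\xi\in\fk$ and $v\in W$ we have $H_\xi v=(J\xi)\cdot v$, because $\xi$ and $v$ are holomorphic. So $e^{H_\xi}$ is the action of an element of $G$.

The orbit $G\cdot\sigma$ is closed, and therefore contains a point $\sigma'$ of least norm. Proposition~\ref{p:KN}, applied to $\sigma'$, gives for every sufficiently small $\lambda\in\C$ a zero $\tau\in U$ of $m$ of the form $\tau=\phi_*(\lambda\sigma)$ with $\phi\in G$. This $\tau$ is Poisson. By Proposition~\ref{p:family}(3) and Lemma~\ref{l:zero}, $F_\tau$ is a smooth cscGK structure in $\GK_{\tau,[\omega]}$. The connected group $G$ acts trivially on cohomology, so $\phi^*F_\tau$ is a cscGK structure in $\GK_{\lambda\sigma,[\omega]}$.
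\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The equivalence is Proposition~\ref{p:stable}. By \cite{CDS,Tian} there is a K\"ahler--Einstein metric $\omega\in2\pi c_1(X)$. Since $X$ is Fano, $H^{0,2}(X)=0$ by Kodaira vanishing, and $\Aut_{\rm red}(X)=\Aut_\circ(X)$. The existence statement now follows from Theorem~\ref{t:csck}.
\end{proof}

\end{document}
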